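\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathbf p}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Random Composition of Finitely Many Maps:\\ Spectral Gap and Decay of Correlations\\ for All Measurable Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
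Random compositions of Liverani-Saussol-Vaienti (L-S-V) maps are known to decorrelate arbitrary bounded measurable observables at a polynomial rate when the parameter is drawn from certain smooth densities. The known proof treats the noise as a diffusion. We show that a random choice between two maps typically has the same effect. Take any finite collection of at least two expanding circle maps, and perturb one of them, once and for all, on an arbitrarily short arc. For almost every small $C^r$ perturbation, the annealed operator has a spectral gap on $L^2$, so correlations decay exponentially with no regularity assumption on either observable. For L-S-V maps sampled from any distribution on a compact range $[\alpha,\beta]$, whose smallest sampled parameter is $\alpha<1$, a two-valued perturbation of the same kind gives decay at rate $n^{1-\gamma}$, for every $\gamma<1/\alpha$, uniformly over all bounded measurable observables. Both results come from an estimate showing that a typical diffeomorphism makes two families of high-frequency functions almost orthogonal.
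\end{abstract}

\section{Introduction}

For $\omega>0$, the L-S-V map \cite{LSV} is
\begin{equation}\label{eq:LSV}
f_\omega(x)=\begin{cases}x(1+(2x)^\omega)&0\le x<\frac12,\\ 2x-1&\frac12\le x\le1.\end{cases}
\end{equation}
When $\omega<1$, correlations of H\"older observables decay like $n^{1-1/\omega}$ \cite{Young,Gouezel}. Some regularity is indispensable, because the observable $\psi\circ f_\omega^n$ is perfectly correlated with $\psi$ at time $n$. If the map is chosen at random at each step and correlations are averaged over the choices (\emph{annealed} correlations), this obstruction disappears. One can then ask for a rate of decay that is uniform over all bounded measurable observables. Such a rate says that the associated Markov chain is strongly mixing in the sense of probability theory.

Random L-S-V maps have been studied in the annealed setting in \cite{BBD,BB} and in the quenched setting in \cite{BBR,KL,DHL}. The rates in these works require a regular observable, as do the classical results on random expanding maps (see \cite{ANV}). Our starting point is the paper of Bose, Quas and Tanzi \cite{BQT}. For any parameter distribution on $[\alpha,\beta]$ with $\alpha<1$ in its support, they obtain the rate $n^{1-\gamma}$, $\gamma<1/\alpha$, when one observable is Lipschitz. They obtain the same rates for all bounded observables when the parameter has a power law density. In that case the transition probabilities spread points into densities, and the theory of Harris chains applies.

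Nothing of this mechanism survives when there are finitely many maps. The chain started at a point stays in a countable set, and the conclusion itself can fail. For example, sample the maps $2x+a_i \bmod 1$ with probabilities $p_i$. Then $n$ steps of the annealed operator multiply the norm of $e^{2\pi\mathrm ikx}$ by
\[
\prod_{j<n}\Big|\sum_ip_ie^{2\pi\mathrm i2^jka_i}\Big|.
\]
By Dirichlet's theorem this is close to $1$ for suitable $k\ne0$. So there is no uniform rate, whatever the $a_i$ are.

The question is a relative of the spectral gap problem for finitely generated groups. For rotations \cite{BG} and for M\"obius maps \cite{BY,BIS}, gaps have been proved for generators with algebraic entries, using the finite-dimensional group that contains them. In dimension at least two, spectral and equidistribution results under discrete noise can also be drawn from the action of the derivative on directions \cite{DD,BZ}. A general nonlinear interval map offers neither structure.

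We prove that a gap is nevertheless typical. Two maps suffice, one of them is arbitrary, and the other needs to be typical only on one short interval. To our knowledge, this is the first $L^2$ spectral gap theorem for finitely supported random compositions of general smooth expanding maps of the circle. It is also, to our knowledge, the first rate for all bounded observables for a random composition of finitely many intermittent maps.

The proof reduces the problem to a self-adjoint operator $B$ that sums over paths in a graph on the interval. We study $B$ at frequency $2^t$ using paths of length only about $\log t$. Most such paths have a step that is far from all their other steps, and the perturbation near that step randomises the phase of the path. After decoupling, a matrix concentration inequality applies. It costs a factor $\sqrt t$, which paths of this length can pay for. Because the paths are so short, a doubly exponential Diophantine bound is enough, and that bound is elementary.

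Several ingredients are borrowed. Working one frequency band at a time with a self-adjoint operator follows \cite{BG,BY,BIS}. The role of graphs with at most one short cycle comes from the theory of random graphs and random lifts \cite{Friedman,BL,MOP}, and the use of matrix concentration for expansion is in the spirit of \cite{AR}. Decoupling by random selectors is as in \cite{BT}. Probabilistic exclusion of near-periodic configurations appears in \cite{KH}. For intermittent maps we finish with operator renewal theory \cite{Sarig,Gouezel}, as in \cite{BQT}, but on a space $L^q$ in place of Lipschitz functions.

Our results concern typical maps of class $C^r$, with $r$ finite but arbitrary. They do not decide the question for a finite set of unperturbed maps \eqref{eq:LSV}, and the constants we obtain are not effective.

\section{Setting and Results}

Lebesgue measure is denoted by $m$. Fix an integer $r\ge2$ and a compact interval $I\subset(0,1)$. Fix also a smooth function $\zeta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $\eta>0$ put
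\begin{equation}\label{eq:u}
u(x)=\sum_{j\ge1}\lambda_j\sum_\ell X_{j\ell}\,\zeta(2^jx-\ell),\qquad\lambda_j=\eta\,2^{-(r+1)j}.
\end{equation}
The inner sum is over the integers $\ell$ with $[(\ell-2)2^{-j},(\ell+2)2^{-j}]\subset I$. The $X_{j\ell}$ are independent and uniform on $[-1,1]$. We call $\zeta(2^jx-\ell)$ a \emph{bump of level $j$}, and $\{|x-\ell2^{-j}|\le2^{-j}\}$ its \emph{flat part}. The function $u$ is supported in $I$, and its $C^r$ norm is $O(\eta)$.

Let $g$ be a $C^2$ diffeomorphism of $\R$ with bounded first and second derivatives and $\inf g'>1$. We take $\eta$ so small that $\eta$-perturbations \eqref{eq:u} keep the derivative uniformly larger than $1$, and set
\[
\kappa=g+u.
\]
Note that $\kappa(I)=g(I)$. The perturbation $u$ is chosen once and is then fixed. It is not part of the noise. Since $g$ is arbitrary and $\eta$ can be arbitrarily small, a property that holds for almost every $u$ is $C^r$-dense among $C^r$ maps, and is prevalent in the sense of \cite{HSY}.

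In each model below, independent choices of maps define a Markov chain $(x_n)$. Its annealed operator is $Q\psi(x)=\E[\psi(x_1)\mid x_0=x]$.

\paragraph{Spectral gap.}
Let $f_1,\dots,f_d$, $d\ge2$, be orientation preserving $C^2$ expanding maps of $\R/\mathbb Z$, sampled with positive probabilities $p_1,\dots,p_d$. They need not be distinct. Choose the coordinate so that $f_1(0)=0$. Let $I$ be any interval as above with $0\notin f_d(I)$, and let $g$ be the lift of $f_d$ with $g(I)\subset(0,1)$. Replace $f_d$ by $f_d+u$. It is standard that the resulting chain has a stationary probability $\pi$ whose density is bounded above and away from zero.

\begin{theorem}\label{thm:gap}
For almost every $u$ there are $C,c>0$ such that, for all $\psi\in L^2(\pi)$ and $n\ge0$,
\[
\Big\|Q^n\psi-\int\psi\,d\pi\Big\|_{L^2(\pi)}\le Ce^{-cn}\|\psi\|_{L^2(\pi)}.
\]
\end{theorem}

In particular $\Id-Q$ is invertible on functions of mean zero. Applied to indicators, this gives $c'>0$ such that \emph{every} measurable set $E$ satisfies
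\[
\sum_{i=1}^d m(E\triangle f_i^{-1}E)\ge c'\,m(E)(1-m(E)).
\]

\paragraph{Decay of correlations.}
Let $0<\alpha<1$ and $\beta\ge\alpha$. Let $\nu$ be any probability on $[\alpha,\beta]$ whose support contains $\alpha$, and let $0<p<1$. Take $I\subset(\frac34,1)$ and $g(x)=2x-1$ outside $I$. At each step, apply the left branch of $f_\omega$, with $\omega$ sampled from $\nu$, if $x<\frac12$. If $x\ge\frac12$, apply $\kappa$ with probability $p$ and $2x-1$ with probability $1-p$.

The simplest example is the random composition of just two maps: $f_\alpha$, and $f_\beta$ modified by $u$ on $I$. The parameter $\beta$ may exceed $1$.

\begin{theorem}\label{thm:decay}
For almost every $u$, the chain has an absolutely continuous stationary probability $\pi$ with the following property. For each $1<\gamma<1/\alpha$ there is $C$ such that, for $\mu=m$ and for $\mu=\pi$, all bounded measurable $\phi,\psi$ and all $n\ge1$,
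\[
\Big|\int\phi\;Q^n\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\pi\Big|\le C\,\|\phi\|_\infty\|\psi\|_\infty\,n^{1-\gamma}.
\]
\end{theorem}

These are the exponents obtained in \cite[Theorem 2.1]{BQT} for Lipschitz observables, and in \cite[Theorem 2.2]{BQT} for noise with a power law density.

\paragraph{Convergence to limit laws.}
\begin{corollary}\label{cor:clt}
For almost every $u$, with $x_0$ distributed according to $\pi$, the sums $n^{-1/2}\sum_{k<n}(\psi(x_k)-\int\psi\,d\pi)$ converge in law to a centred, possibly degenerate, Gaussian
\begin{itemize}
\item[i)] for every real $\psi\in L^2(\pi)$, in the setting of Theorem \ref{thm:gap};
\item[ii)] for every real bounded measurable $\psi$, in the setting of Theorem \ref{thm:decay} with $\alpha<\frac12$.
\end{itemize}
\end{corollary}

\paragraph{The main estimate.}
Let $J_1,\dots,J_N\subset[0,1]$ be disjoint compact intervals with union $J$. Let $A:J\to[0,1]$ be $C^2$ on each $J_a$. Suppose that, for some $\theta>0$ and $D\ge1$,
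\begin{equation}\label{eq:A}
A'\ge\frac1\theta,\qquad\sum_{x\in A^{-1}(y)}\frac1{A'(x)}\le D\quad\text{for all }y.
\end{equation}
Let $I'$ be a compact interval in the interior of $I$. Let $\Theta:\R^2\to\mathbb C$ be Lipschitz, with $|\Theta|\le1$, and vanishing outside $(J\cap I')\times J$. Define an operator $M$ on $L^2[0,1]$ by
\[
\langle M\phi,\psi\rangle=\int\Theta(x,\kappa x)\,\phi(A\kappa x)\,\overline{\psi(Ax)}\,dx .
\]
We write $\|M\|_\ess$ for the distance from $M$ to the compact operators.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there is $\theta=\theta(r,\epsilon)>0$ such that, for any data $A,D,I',\Theta$ as above, $\|M\|_\ess\le\epsilon D$ for almost every $u$.
\end{theorem}

Theorem \ref{thm:main} is proved in Sections \ref{sec:cycles}--\ref{sec:high}. There, $C$ denotes constants that may depend on all the fixed data, but not on the values of the $X_{j\ell}$. It is essential that $\theta$ does not depend on these constants. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap}, and Theorem \ref{thm:decay} and Corollary \ref{cor:clt} in Section \ref{sec:renewal}.

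\section{Bound on the Number of Short Cycles}\label{sec:cycles}

A \emph{label} is a pair $e=(a,b)\in\{1,\dots,N\}^2$. Let $\mathbb F$ be the free group on the labels. Extend $A|_{J_a}$ to a $C^2$ diffeomorphism $A_a$ of $\R$ that is affine outside a compact set.

\begin{definition}
A \emph{pattern} is a finite connected directed graph with labelled edges. Loops and multiple edges are allowed. A walk in the pattern spells an element of $\mathbb F$, where an edge crossed backwards contributes the inverse of its label. The pattern is \emph{non-abelian} if the closed walks at a vertex spell a non-abelian subgroup.

A \emph{$\rho$-realisation} assigns a real number $y_v$ to each vertex $v$. To each edge from $v$ to $v'$ with label $(a,b)$ it assigns points $x\in J_a\cap I'$ and $x'\in J_b$ such that
\[
|A(x)-y_v|\le\rho,\qquad|\kappa(x)-x'|\le\rho,\qquad|A(x')-y_{v'}|\le\rho .
\]
We call $x$ the \emph{position} of the edge.
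\end{definition}

\begin{proposition}\label{prop:dio}
Let $K=4r+9$. For almost every $u$ there is $\sigma\in(0,1)$ such that, for every $L\ge1$, no non-abelian pattern with $L$ edges has a $\sigma^{K^L}$-realisation.
\end{proposition}

\begin{proof}
Fix a small $\sigma$ and put $\rho_L=\sigma^{K^L}$. We show that the probability of failure for this $\sigma$ tends to $0$ with $\sigma$. Consider a counterexample with $L$ minimal. Necessarily $L\ge2$. Put $s=\rho_{L-1}^2$.

We claim that the positions of distinct edges are more than $s$ apart. Suppose two are not. The intervals $J_a$ are disjoint and compact and $\kappa$ is Lipschitz, so the two edges have the same label. The values at their initial vertices differ by at most $Cs$, and so do the values at their terminal vertices. Glue the two edges together with their corresponding endpoints. Closed walks remain closed and spell the same words, so the new pattern is non-abelian. It has $L-1$ edges and a $Cs$-realisation, and $Cs\le\rho_{L-1}$. This contradicts minimality.

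Choose $j$ with $s/20<2^{-j}\le s/10$. Since the pattern is non-abelian, there are two edges outside a spanning tree. Their positions lie in the flat parts of two bumps $\ell_1\ne\ell_2$ of level $j$. By the claim, the support of each of these bumps contains the position of no other edge.

We now take a union bound over the following data:
\begin{itemize}
\item the pattern, the tree and the two edges, for which there are at most $(CL)^{CL}$ choices;
\item the pair $(\ell_1,\ell_2)$, with at most $Cs^{-2}$ choices;
\item the value at one vertex up to an error $\rho_L$, with at most $C\rho_L^{-1}$ choices.
\end{itemize}
Fix these data and condition on all the variables except $X_{j\ell_1}$ and $X_{j\ell_2}$. Let $\kappa_*$ be $\kappa$ with those two terms deleted. It agrees with $\kappa$ at the positions of the tree edges. All the maps $A_a$ and $\kappa_*$ are uniformly bi-Lipschitz. Following the tree therefore determines every $y_v$ up to $C^L\rho_L$. The points $x,x'$ of each of the two extra edges are then determined with similar accuracy. They satisfy
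\[
|\kappa_*(x)+\lambda_jX_{j\ell_i}-x'|\le\rho_L\qquad(i=1,2\text{ respectively}).
\]
This confines each of the two independent variables to an interval of length $C^L\rho_L/\lambda_j$.

As $\lambda_j\ge s^{r+1}/C$, the probability of a minimal counterexample with $L$ edges is at most
\[
(CL)^{CL}\rho_L\,s^{-2r-4}=(CL)^{CL}\rho_{L-1}^{K-4r-8}=(CL)^{CL}\sigma^{K^{L-1}}.
\]
The sum over $L\ge2$ tends to $0$ with $\sigma$.
\end{proof}

\section{Estimates on the Returns of Paths}\label{sec:paths}

Let $B=D^{-2}MM^*$, a positive self-adjoint operator. We expand $B^{3n}$ as a sum over paths.

A \emph{path} $\p$ consists of a point $y_0$ and labels $e_1,\dots,e_{6n}$. For $e=(a,b)$ write $\Theta_e=\Theta\mathbf 1_{J_a\times J_b}$, which is a Lipschitz function. If $e_i=(a,b)$, the \emph{position} $x_i$, the next point $y_i$ and the \emph{weight} $w_i$ of step $i$ are
\begin{align*}
x_i&=A_a^{-1}(y_{i-1}),&y_i&=A_b\kappa(x_i),&w_i&=\frac{\Theta_{e_i}(x_i,\kappa x_i)}{D\,A_a'(x_i)}&&(i\text{ odd}),\\
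x_i&=(A_b\kappa)^{-1}(y_{i-1}),&y_i&=A_a(x_i),&w_i&=\frac{\overline{\Theta_{e_i}(x_i,\kappa x_i)}}{D\,(A_b\kappa)'(x_i)}&&(i\text{ even}).
\end{align*}
Put $W(\p)=\prod_iw_i$. The odd steps describe $M/D$ and the even steps describe $M^*/D$, so
\[
B^{3n}\phi(y)=\sum_{\p:\,y_0=y}W(\p)\,\phi(y_{6n}).
\]
By \eqref{eq:A} and $\kappa'>1$, we have the following.
\begin{equation}\label{eq:weights}
\text{At each step, every label has $|w_i|\le\theta$, and the sum of $|w_i|$ over the labels is at most $1$.}
\end{equation}

The reverse $\check\p$ of a path starts at $y_{6n}$ and has the same positions in the opposite order. It satisfies $|W(\check\p)|\,dy_{6n}=|W(\p)|\,dy_0$. Given measurable coefficients $c(\p)$, let
\[
Z\phi(y)=\sum_{y_0=y}c(\p)W(\p)\phi(y_{6n}),\quad
\row(y)=\sum_{y_0=y}|c(\p)W(\p)|,\quad
\col(y)=\sum_{y_{6n}=y}|c(\p)W(\check\p)|.
\]
The Cauchy--Schwarz inequality and a change of variables give
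\begin{equation}\label{eq:schur}
\|Z\phi\|_2^2\le\sup\row\cdot\int\col\,|\phi|^2\,dm,\qquad\|Z^*\phi\|_2^2\le\sup\col\cdot\int\row\,|\phi|^2\,dm .
\end{equation}

Call step $i$ a \emph{middle} step if $2n<i\le4n$. Reversal preserves the set of middle steps. The \emph{mass} of a set of paths is the sum of their $|W(\p)|$. Assume $2\theta\le1$, and put
\[
\xi=64\,(2\theta)^{2/3},\qquad C_1=11\sup_JA'.
\]

\begin{lemma}\label{lem:walk}
Let $\delta$ be sufficiently small. Suppose that no non-abelian pattern with at most $24n$ edges has a $C_1\delta$-realisation. Then for every starting point $y$:
\begin{itemize}
\item[i)] the paths having no middle step $i$ with $\min_{k\ne i}|x_i-x_k|>11\delta$ have mass at most $\xi^n$;
\item[ii)] for each middle step $i$ and each $z\in\R$, the paths with $|x_i-z|\le\delta$ have mass at most $\xi^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider only paths from $y$ of non-zero weight. Each spells a word $e_1e_2^{-1}e_3\cdots$, and so traces a walk from the identity in the Cayley tree of $\mathbb F$. Call two steps, of the same or of different paths, \emph{close} if their positions differ by at most $11\delta$. Close steps have the same label when $\delta$ is small. If $v$ and $v'$ are the initial vertices of their directed edges in the tree, associate with them the element $v'v^{-1}$. The words $v$ and $v'$ have even length.

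Any two such elements commute. Indeed, take the four paths involved and glue them at their starting points. For each of the two close pairs, glue also the initial vertices of the two edges. The result is a pattern with $24n$ edges and a $C_1\delta$-realisation. It would be non-abelian if the two elements did not commute.

These elements therefore generate a trivial or cyclic subgroup $H$, consisting of words of even length. The quotient $\Gamma$ of the Cayley tree by $H$ is connected and bipartite, and has at most one cycle. Close steps cross the same edge of $\Gamma$. At a vertex of $\Gamma$, each incident edge corresponds to one letter $e^{\pm1}$, so it has weight at most $\theta$.

i) Let the \emph{core} of $\Gamma$ be its cycle, or the starting vertex if there is no cycle. Call a step \emph{outward} if it increases the distance to the core. At each vertex, at most two edges are not outward.

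Suppose a walk has $k$ steps that are not outward. An edge off the core is crossed alternately in its two directions. So if an outward step uses an edge that is crossed more than once, then the previous or the next crossing of that edge is inward. Each inward crossing accounts in this way for at most two outward ones. Hence all but at most $3k$ steps use an edge that is crossed only once. Such a step is not close to any other step of the path.

The paths in i) therefore have $3k\ge2n$. Summing over the possible sets of non-outward steps and using \eqref{eq:weights}, their mass is at most $2^{6n}(2\theta)^{2n/3}=\xi^n$.

ii) The $i$th steps of all these paths are close to each other and have the same direction. So after $i$ steps all the walks are at the same vertex $v$ of $\Gamma$. Each step changes the distance to $v$ by $\pm1$, and the final distance is zero. Thus at least $i/2\ge n$ steps decrease it. At each vertex at most two edges do so. The mass is at most $2^{6n}(2\theta)^n\le\xi^n$.
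\end{proof}

\section{Cancellation at High Frequency}\label{sec:high}

For $t\ge1$, let $\Delta_t$ be the orthogonal projection of $L^2[0,1]$ onto the Fourier modes $2^{t-1}\le|k|<2^t$. It has rank $2^t$. Let $\Delta_0$ be the projection onto constants. For large $t$ set
\[
n=\Big\lfloor\frac{\log t}{100\log K}\Big\rfloor,\qquad j=\lceil\sqrt t\,\rceil,\qquad\delta=2^{-j},\qquad\lambda=\lambda_j .
\]
Every factor $C^n$ is bounded by a power of $t$, so it is negligible compared with $1/\delta$.

Let $\mathcal D_t$ be the event that the hypothesis of Lemma \ref{lem:walk} holds for \emph{all} values of the variables of level $j$. It depends only on the variables of the other levels. Changing level $j$ moves $\kappa$ by at most $10\lambda\le\delta$. Since $K^{24n}\le t^{1/4}$, for each fixed $\sigma$ we have $(C_1+1)\delta\le\sigma^{K^{24n}}$ when $t$ is large. By Proposition \ref{prop:dio}, almost surely $\mathcal D_t$ holds for all large $t$.

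\begin{proposition}\label{prop:band}
For all large $t$,
\[
\E\big[\mathbf 1_{\mathcal D_t}\|\Delta_tB^{3n}\Delta_t\|\big]\le Cn^{3/2}t^{1/2}\xi^{n/2}+2^{-t/3}.
\]
\end{proposition}

We use the following standard inequality. It follows from symmetrisation and \cite[Theorem 4.1.1]{Tropp}. If $Z_\ell$ are finitely many independent random square matrices of size $2^t$, and surely $\|\sum Z_\ell^*Z_\ell\|\le V$ and $\|\sum Z_\ell Z_\ell^*\|\le V$, then
\begin{equation}\label{eq:tropp}
\E\Big\|\sum_\ell(Z_\ell-\E Z_\ell)\Big\|\le2\sqrt{2V\log(2^{t+1})}.
\end{equation}

\subsection{Outline of the proof of Proposition \ref{prop:band}}

\emph{Step 1} discards the paths without an isolated middle step. \emph{Step 2} writes the rest of $B^{3n}$ as an average of sums of independent operators. \emph{Step 3} shows that their means are negligible at frequency $2^t$. \emph{Step 4} bounds their variance and applies \eqref{eq:tropp}.

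Throughout, we condition on the variables of levels other than $j$ and assume $\mathcal D_t$. We write $X_\ell=X_{j\ell}$.

\subsection{Step 1}

Let $x_i^0$ be the positions of a path when all the $X_\ell$ are set to zero. For all values of the $X_\ell$,
\begin{equation}\label{eq:frozen}
|x_i-x_i^0|\le C^n\lambda\le\delta/10 .
\end{equation}
Call $\p$ \emph{good} if every $x_i^0$ is within $\delta$ of $I'$, and some middle step $i$ has $\min_{k\ne i}|x_i^0-x_k^0|>10\delta$. This property does not depend on the $X_\ell$. Split $B^{3n}=B_{\rm good}+B_{\rm bad}$ accordingly.

By \eqref{eq:frozen}, a path that is not good either has weight zero or is counted in Lemma \ref{lem:walk} i). For $B_{\rm bad}$ we thus have $\row\le\xi^n$ and $\col\le1$. By \eqref{eq:schur},
\begin{equation}\label{eq:bad}
\|B_{\rm bad}\|\le\xi^{n/2}.
\end{equation}

\subsection{Step 2}

For a good path, let $i(\p)$ be the first middle step with the isolation property. Let $\ell(\p)$ be an integer nearest to $x^0_{i(\p)}/\delta$, the smaller one in case of a tie. By \eqref{eq:frozen}, for all values of the variables, $x_{i(\p)}$ lies in the flat part of the bump $\ell(\p)$, and no other position lies in its support. For large $t$ this bump does occur in \eqref{eq:u}, because $I'$ is in the interior of $I$. Let
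\[
\mathcal N(\p)=\{\ell\ne\ell(\p):\ |\ell\delta-x_k^0|\le3\delta\text{ for some }k\}.
\]
This set has at most $42n$ elements. By \eqref{eq:frozen} again, the positions and the weight of $\p$ depend only on the $X_\ell$ with $\ell\in\mathcal N(\p)\cup\{\ell(\p)\}$.

Choose an auxiliary random set $S$ of indices, including each one independently with probability $1/(2n)$. Let $E_\p$ be the event that $\ell(\p)\in S$ and $\mathcal N(\p)\cap S=\emptyset$. Then
\[
\PP(E_\p)\ge\frac1{2n}\Big(1-\frac1{2n}\Big)^{42n}\ge\frac1{Cn}.
\]
For $\ell\in S$ define
\[
Z_\ell\phi(y)=\sum_{\substack{\p\text{ good},\ y_0=y\\ \ell(\p)=\ell}}\frac{\mathbf 1_{E_\p}}{\PP(E_\p)}\,W(\p)\,\phi(y_{6n}).
\]
Averaging over $S$ gives the exact identity
\begin{equation}\label{eq:decouple}
B_{\rm good}=\E_S\sum_{\ell\in S}Z_\ell .
\end{equation}
Now fix $S$ and the variables $X_\ell$ with $\ell\notin S$. Then $Z_\ell$ is a function of $X_\ell$ alone. So the operators $Z_\ell$, $\ell\in S$, are independent. In Steps 3 and 4, expectations are over the remaining variables.

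\subsection{Step 3}

Let $\phi$ be a unit vector in the range of $\Delta_t$, extended periodically. By Cauchy--Schwarz on its Fourier coefficients, it has a primitive $\Phi$ with $\|\Phi\|_\infty\le C2^{-t/2}$.

Fix a path occurring in $Z_\ell$ and write $X=X_\ell$. Let $\kappa_*$ be $\kappa$ with the bump $\ell$ deleted. Near the position of step $i(\p)$ we have $\kappa=\kappa_*+\lambda X$, and near all the other positions we have $\kappa=\kappa_*$. Consequently
\[
y_{6n}=G(z\pm\lambda X),
\]
where $z$ does not depend on $X$, and $G$ is a composition of $O(n)$ of the maps $A_a^{\pm1}$ and $\kappa_*^{\pm1}$. In particular $|\partial_Xy_{6n}|\ge C^{-n}\lambda$ and $|\partial_X^2y_{6n}|\le C^n\lambda^2$. The weight $W$ is bounded by $1$ and is $C^n$-Lipschitz in $X$. So $W/\partial_Xy_{6n}$ has supremum norm and Lipschitz constant at most $C^n/\lambda$. Integrating by parts, with boundary terms included,
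\[
\big|\E[W\phi(y_{6n})]\big|=\frac12\Big|\int_{-1}^1\frac{W}{\partial_Xy_{6n}}\,\partial_X\big(\Phi(y_{6n})\big)\,dX\Big|\le C^n\lambda^{-1}2^{-t/2}.
\]
There are $N^{12n}$ paths from each point, and $\lambda^{-1}=2^{O(\sqrt t)}$. Hence, for large $t$,
\begin{equation}\label{eq:mean}
\Big\|\sum_{\ell\in S}\E Z_\ell\,\Delta_t\Big\|\le2^{-t/3}.
\end{equation}

\subsection{Step 4}

Every path in $Z_\ell$ has a middle position within $\delta$ of $\ell\delta$, and so does its reverse. Apply Lemma \ref{lem:walk} ii) to each of the $2n$ middle steps. The row and column sums of $Z_\ell$ then satisfy
\[
\row_\ell\le Cn^2\xi^n,\qquad\col_\ell\le Cn^2\xi^n .
\]
Each path occurs in at most one $Z_\ell$. So \eqref{eq:weights} gives $\sum_\ell\row_\ell\le Cn$ and $\sum_\ell\col_\ell\le Cn$. Summing \eqref{eq:schur} over $\ell$,
\[
\Big\|\sum_\ell Z_\ell^*Z_\ell\Big\|\le Cn^3\xi^n,\qquad\Big\|\sum_\ell Z_\ell Z_\ell^*\Big\|\le Cn^3\xi^n .
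\]
On $\mathcal D_t$ these bounds hold for all values of the $X_\ell$. They remain true for the matrices $\Delta_tZ_\ell\Delta_t$. By \eqref{eq:tropp} and \eqref{eq:mean},
\[
\E\Big\|\sum_{\ell\in S}\Delta_tZ_\ell\Delta_t\Big\|\le Cn^{3/2}t^{1/2}\xi^{n/2}+2^{-t/3}.
\]
Average over $S$ and the conditioned variables, and use \eqref{eq:decouple} and \eqref{eq:bad}. This proves Proposition \ref{prop:band}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\theta\le\frac12$ so small that $\xi^{1/2}\le\epsilon^6K^{-1000}$. This choice depends only on $r$ and $\epsilon$. It gives $\xi^{n/2}\le C\epsilon^{6n}t^{-10}$. Also $\epsilon^{6n}$ is bounded below by a power of $1/t$. So the expectation in Proposition \ref{prop:band} is at most $\epsilon^{6n}t^{-9}$ for large $t$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\|\Delta_tB^{3n}\Delta_t\|\le\epsilon^{6n}t^{-4}\qquad\text{for all large }t .
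\]
Let $\Pi$ be the spectral projection of $B$ for $[\epsilon^2,\infty)$. Then $\Pi\le\epsilon^{-6n}B^{3n}$ for every $n$. Therefore
\[
\|\Pi\Delta_t\|^2=\|\Delta_t\Pi\Delta_t\|\le t^{-4}\qquad\text{for all large }t .
\]
The series $\Pi=\sum_t\Pi\Delta_t$ thus converges in norm, and $\Pi$ is compact. Finally,
\[
\|M-\Pi M\|^2=D^2\|(\Id-\Pi)B(\Id-\Pi)\|\le\epsilon^2D^2 .\qquad\qed
\]

\section{Approximate Eigenfunctions and the Spectral Gap}\label{sec:gap}

Let $Y\subset[0,1]$ be a compact interval containing $I$ and $g(I)$. A \emph{full-branch map} $F$ of $Y$ is given by finitely or countably many increasing $C^2$ inverse branches $h:Y\to Y$ with the following properties:
\begin{itemize}
\item their images have disjoint interiors and cover $Y$ up to a null set;
\item $h'\le\vartheta$ for some $\vartheta<1$;
\item for some $D\geq1$, every finite composition $h$ of branches satisfies $h'(y)\le Dh'(\tilde y)$ for all $y,\tilde y\in Y$.
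\end{itemize}
The images of the $n$-fold compositions are the \emph{$n$-cylinders}.

\begin{proposition}\label{prop:approx}
Fix a full-branch map $F$. For almost every $u$ the following holds. Let $\phi_k$ be unit vectors in $L^2(Y)$, and let $c$ and $c_h$ be complex numbers of modulus one. Suppose that
\[
\|\phi_k\circ h-c_h\phi_k\|_{L^2(Y)}\to0\ \text{ for each branch }h,\qquad\|\phi_k\circ\kappa-c\,\phi_k\|_{L^2(I)}\to0 .
\]
Then every weak limit point of $(\phi_k)$ is a non-zero constant. In particular, $c_h=1$ for every $h$.
\end{proposition}

\begin{proof}
We first specify the exceptional set. Take a Lipschitz function $0\le\chi\le1$, supported in a compact interval $I'$ in the interior of $I$, and equal to $1$ on an open interval of some length $3s$. Put $\epsilon=s/(2D^2)$, and choose $n$ with $\vartheta^n\le\theta(r,\epsilon)$.

Choose compact intervals $J_a$ in the interiors of finitely many distinct $n$-cylinders. Choose a Lipschitz function $0\le\chi_0\le1$ that vanishes outside $J=\bigcup J_a$ and equals $1$ on $Y$ outside a closed set of measure at most $s$. The map $A=F^n|_J$ satisfies \eqref{eq:A}. For numbers $z_{ab}$ of modulus one, define
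\[
\Theta(x,x')=z_{ab}\,\chi(x)\chi_0(x)\chi_0(x')\qquad\text{on }J_a\times J_b,
\]
and $\Theta=0$ elsewhere. The operator $M$ is norm continuous in $(z_{ab})$. Apply Theorem \ref{thm:main} to a countable dense set of choices. For almost every $u$ we obtain
\begin{equation}\label{eq:ess}
\|M\|_\ess\le\frac s{2D}\qquad\text{for all }(z_{ab}).
\end{equation}

Fix such a $u$, and pass to a subsequence with $\phi_k\to\phi$ weakly. The hypothesis extends to finite compositions $h$ of branches, with $c_h$ the corresponding product. In the limit, $\phi\circ h=c_h\phi$. Let $\phi^{(l)}$ be the conditional expectation of $\phi$ on the $l$-cylinders. Changing variables on each cylinder gives
\[
\|\phi-\phi^{(l)}\|_2^2\ge D^{-1}\inf_{w\in\mathbb C}\|\phi-w\|_2^2 .
\]
The left side tends to $0$ as $l\to\infty$, so $\phi$ is constant.

Suppose that $\phi=0$. For each cylinder $h(Y)$,
\[
\liminf_k\int_{h(Y)}|\phi_k|^2=\liminf_k\int_Y|\phi_k\circ h|^2h'\ge\frac{m(h(Y))}D .
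\]
Exhausting by cylinders, $\liminf_k\int_U|\phi_k|^2\ge m(U)/D$ for every open $U\subset Y$. Since $\kappa'>1$, the function $\chi(x)\chi_0(x)\chi_0(\kappa x)$ equals $1$ on an open set of measure at least $s$.

Let $c_a$ be the constant of the composition whose image contains $J_a$. Then $\phi_k-c_a\,\phi_k\circ A\to0$ in $L^2(J_a)$. With the choice $z_{ab}=\bar c_a\bar c\,c_b$ we get
\[
\langle M\phi_k,\phi_k\rangle=\int\chi(x)\chi_0(x)\chi_0(\kappa x)|\phi_k(x)|^2\,dx+o(1).
\]
The lower limit of the integral is at least $s/D$. But $\phi_k\to0$ weakly, so \eqref{eq:ess} gives $\limsup|\langle M\phi_k,\phi_k\rangle|\le s/(2D)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Cut at its fixed point, $f_1$ is a full-branch map of $Y=[0,1]$. Take $u$ as in Proposition \ref{prop:approx}. The operator $Q$ is a contraction of $L^2(\pi)$ and preserves the functions of mean zero. We must show that its spectral radius on this subspace is less than $1$.

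Otherwise the spectrum contains some $z$ with $|z|=1$. As a boundary point of the spectrum, $z$ is an approximate eigenvalue. So there are unit vectors $\phi_k$ of mean zero with $Q\phi_k-z\phi_k\to0$. By stationarity,
\[
\sum_ip_i\|\phi_k\circ f_i-z\phi_k\|_{L^2(\pi)}^2=2-2\operatorname{Re}\langle Q\phi_k,z\phi_k\rangle_\pi\to0 .
\]
The norms of $L^2(\pi)$ and $L^2(m)$ are equivalent. After renormalising, Proposition \ref{prop:approx} applies with $c_h=\bar z$ and $c=z$. It gives a weak limit that is a non-zero constant. This contradicts $\int\phi_k\,d\pi=0$.
\end{proof}

\section{Renewal Theory Approach}\label{sec:renewal}

We now consider the intermittent model. Let $Y=[\frac12,1]$ and let $\tau$ be the first return time to $Y$. Starting from normalised Lebesgue measure on $Y$, put $t_n=\PP(\tau=n)$ and $s_n=\PP(\tau>n)$. The perturbation does not affect these numbers, because $\kappa$ maps $[\frac34,1]$ onto $Y$.

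Given the parameters $\bo=(\omega_1,\omega_2,\dots)$ used during an excursion, let $F_{\bo}$ be the unperturbed return map. It has one full branch for each value of $\tau$. The induced chain applies $F_{\bo}$ with probability $1-p$. With probability $p$ it applies the map equal to $\kappa$ on $I$ and to $F_{\bo}$ elsewhere. We use two results of \cite{BQT}.
\begin{itemize}
\item By \cite[Proposition 3.2]{BQT}, the functions $\log h'$, for $h$ an inverse branch of $F_{\bo}$, are Lipschitz on $Y$, uniformly in $h$ and $\bo$.
\item By \cite[Proposition 4.1]{BQT}, $s_n=O(n^{-\gamma'})$ for every $\gamma'<1/\alpha$.
\end{itemize}
All the branches are uniformly contracting. So the $F_{\bo}$ are full-branch maps with common constants $\vartheta$ and $D$. The annealed transfer operator of the induced chain preserves a cone of log-Lipschitz densities. Hence that chain has a stationary probability $\pi_Y$, with density $v_Y$ bounded above and away from zero.

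Let $P$ be the annealed transfer operator with respect to $m$, and set
\[
R_n=\mathbf 1_YP(\mathbf 1_{Y^c}P)^{n-1}\mathbf 1_Y,\qquad T_n=\mathbf 1_YP^n\mathbf 1_Y,\qquad R(z)=\sum_{n\ge1}z^nR_n .
\]
Then $\sum_{n\ge0}z^nT_n=(\Id-R(z))^{-1}$ for $|z|<1$. We need the following consequence of \cite[Theorem 1.1]{Gouezel}.

\begin{theorem}[Gou\"ezel]\label{thm:gouezel}
Suppose that, on some Banach space, $\sum_{k>n}\|R_k\|=O(n^{-\gamma})$ with $\gamma>1$, and that $\Id-R(z)$ is invertible for $|z|\le1$, $z\ne1$. Suppose that $1$ is a simple isolated eigenvalue of $R(1)$, with eigenprojection $\Pi$, and that $\Pi R'(1)\Pi=\bar\tau\Pi$ with $\bar\tau\ne0$. Then $\|T_n-\Pi/\bar\tau\|=O(n^{1-\gamma})$.
\end{theorem}

\subsection{The renewal operators on $L^q$}

\begin{proposition}\label{prop:Lq}
For almost every $u$ and every $1<\gamma<1/\alpha$, the hypotheses of Theorem \ref{thm:gouezel} hold on $L^q(Y)$ for all sufficiently large finite $q$. Moreover $\Pi\phi=v_Y\int\phi\,dm$ and $\bar\tau=\int\E_y[\tau]\,d\pi_Y(y)$.
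\end{proposition}

\begin{proof}
Bounded distortion gives $\|R_n\|_{L^\infty}\le Ct_n$, and clearly $\|R_n\|_{L^1}\le1$. By the Riesz--Thorin theorem, $\|R_n\|_{L^q}\le Ct_n^{1-1/q}$. H\"older's inequality gives
\[
\sum_{n<k\le2n}\|R_k\|_{L^q}\le Cn^{1/q}s_n^{1-1/q}.
\]
Fix $\gamma'\in(\gamma,1/\alpha)$ and take $q>2$ with $\gamma'(1-1/q)-1/q\ge\gamma$. Summing over dyadic blocks proves the tail condition.

Let $q'$ be the conjugate exponent. The operator $R(z)$ is the transpose of
\[
Q_z\psi(y)=\E_y[z^\tau\psi(x_\tau)]
\]
acting on $L^{q'}$. On every Lebesgue space of $\pi_Y$, the norm of $Q_z$ is at most $|z|$. This settles the case $|z|<1$.

By Fubini's theorem, for almost every $u$, the conclusion of Proposition \ref{prop:approx} holds for $F=F_{\bo}$ for almost every $\bo$. (The intervals and cut-offs in its proof can be taken from fixed countable families, which makes \eqref{eq:ess} a Borel condition on $(\bo,u)$.) Fix such a $u$, and let $|z|=1$. We claim that $\Id-Q_z$ is invertible on $L^2(\pi_Y)$ if $z\ne1$, and on the functions of mean zero if $z=1$.

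If not, there are unit vectors $\phi_k$, of mean zero if $z=1$, with $Q_z\phi_k-\phi_k\to0$. With $x_0$ distributed according to $\pi_Y$,
\[
\E\big|z^\tau\phi_k(x_\tau)-\phi_k(x_0)\big|^2=2-2\operatorname{Re}\langle Q_z\phi_k,\phi_k\rangle_{\pi_Y}\to0 .
\]
The perturbed choice gives $\phi_k\circ\kappa-\bar z\phi_k\to0$ in $L^2(I)$. The unperturbed choice gives, along a subsequence, $z^\tau\phi_k\circ F_{\bo}-\phi_k\to0$ in $L^2(Y)$ for almost every $\bo$. Choose one such $\bo$ to which Proposition \ref{prop:approx} applies. The branch with return time $n$ has $c_h=z^n$. The branch with $n=1$ therefore forces $z=1$. Then the $\phi_k$ have mean zero and a weak limit that is a non-zero constant, which is impossible. This proves the claim.

Put $L_z=\frac12(\Id+Q_z)$. Let $\Pi_z=0$ for $z\ne1$, and $\Pi_1\psi=\int\psi\,d\pi_Y$. The spectrum of $L_z$ lies in the disc $|w-\frac12|\le\frac12$, which meets the unit circle only at $1$. By the claim, $\|L_z^n-\Pi_z\|$ decays exponentially on $L^2(\pi_Y)$. It is at most $2$ on $L^1(\pi_Y)$. By interpolation it decays exponentially on $L^{q'}(\pi_Y)$. So the claim holds on $L^{q'}$ as well, and transposing gives the required spectral properties of $R(z)$.

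Finally, $\int R'(1)v_Y\,dm=\sum_nn\int R_nv_Y\,dm$ is the mean return time $\bar\tau\in[1,\infty)$.
\end{proof}

\subsection{Decay of correlations and the central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $\gamma$, and take $\gamma'$ and $q$ as above. Decomposing according to the first and the last visit to $Y$,
\begin{equation}\label{eq:firstlast}
P^n=\mathcal C_n+\sum_{a+k+b=n}\mathcal A_aT_k\mathcal B_b,
\end{equation}
where
\[
\mathcal A_a=(\mathbf 1_{Y^c}P)^a\mathbf 1_Y,\qquad\mathcal B_b=\mathbf 1_Y(P\mathbf 1_{Y^c})^b,\qquad\mathcal C_n=(\mathbf 1_{Y^c}P)^n\mathbf 1_{Y^c}.
\]
By H\"older's inequality, $\|\mathcal A_a\|_{L^q\to L^1}\le s_a^{1-1/q}=O((1+a)^{-\gamma})$. The function
\[
v=\bar\tau^{-1}\sum_{a\ge0}\mathcal A_av_Y
\]
is a probability density with $Pv=v$. We define $\pi=v\,dm$. The unperturbed right branch gives $v(x)\ge\frac{1-p}2\,v(\frac{1+x}2)$, so $v$ is bounded away from zero.

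Suppose $|\phi|\le v$. From the definitions,
\[
\mathcal B_bv=\bar\tau^{-1}\sum_{l>b}R_lv_Y,\qquad\mathcal C_nv=\bar\tau^{-1}\sum_{a>n}\mathcal A_av_Y .
\]
All these operators are positive. Hence $\|\mathcal B_b\phi\|_\infty\le Cs_b=O((1+b)^{-\gamma})$ and $\|\mathcal C_n\phi\|_1=O(n^{1-\gamma})$. In particular $\sum_b\int\mathcal B_b\phi\,dm=\int\phi\,dm$.

Insert into \eqref{eq:firstlast} the estimate $T_k=\Pi/\bar\tau+O((1+k)^{1-\gamma})$, which holds on $L^q(Y)$ by Theorem \ref{thm:gouezel} and Proposition \ref{prop:Lq}. Convolving a sequence of order $n^{1-\gamma}$ with one of order $n^{-\gamma}$ gives a sequence of order $n^{1-\gamma}$. So the error terms contribute $O(n^{1-\gamma})$ in $L^1$. The main term is
\[
\bar\tau^{-1}\sum_{a+b\le n}\mathcal A_av_Y\int\mathcal B_b\phi\,dm .
\]
It differs from $v\int\phi\,dm$ only by terms with $a>n/2$ or $b>n/2$, whose total $L^1$ norm is $O(n^{1-\gamma})$. We have shown that
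\[
\Big\|P^n\phi-v\int\phi\,dm\Big\|_{L^1}\le Cn^{1-\gamma}\,\|\phi/v\|_\infty .
\]
Integrate against $\psi$. Applied to a bounded $\phi$, this gives the theorem for $\mu=m$, since $v$ is bounded below. Applied to $\phi v$, it gives the theorem for $\mu=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
In case i), Theorem \ref{thm:gap} shows that the stationary chain is ergodic and that $\psi-\int\psi\,d\pi$ lies in $(\Id-Q)L^2(\pi)$. The central limit theorem of Gordin and Lif\v sic \cite{GL} holds under these two conditions.

In case ii), take $2<\gamma<1/\alpha$. By the Markov property and Theorem \ref{thm:decay} with $\mu=\pi$, the strong mixing coefficients of the stationary chain are $O(n^{1-\gamma})$, which is summable. Ibragimov's theorem \cite{Ibragimov} gives the central limit theorem for bounded stationary sequences with summable strong mixing coefficients.
\end{proof}

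\end{document}
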